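\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{A Sharp Threshold for the Interferometric Detection of Planck-Mass Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A dark matter particle that couples only to gravity shifts the quantum phase of any delocalized mass it passes. Near the Planck mass such particles are rare, so each must be recognized from one passage along an unknown track. Here we determine exactly when a large array of noisy interferometers can do this. Above a critical mass, which we give in closed form, detection becomes certain and false alarms disappear. Below it, no initial state and no measurement can achieve this. Entanglement among finitely many neighbors suffices to approach the optimum. We also show that the Josephson junction array previously proposed for this task cannot succeed in thermal equilibrium.
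\end{abstract}

\maketitle

{\em Introduction.} All the evidence for dark matter (DM) comes from its gravity, and DM may have no other appreciable interaction. If it is made of particles near the Planck mass $m_p\approx22\,\mu$g, a square meter on Earth is crossed once every few years \cite{Qin}. Carney {\em et al.} proposed to detect the resulting impulses with an array of mechanical sensors \cite{Carney}.

Christodoulou, Perez and Rovelli proposed to use quantum phases instead \cite{CPR}. They found that a mass $m\sim10^{-3}m_p$ acquires a phase of order one if it is split over a distance comparable to its distance from the track. To cover a square meter, the split would have to be about a meter wide. They also estimated that rows of Josephson junctions aligned with the track could give a signal above thermal noise.

In this letter we replace these estimates by a necessary and sufficient condition. It holds for a large array of interferometers with imperfect visibility, when both the position and the direction of the track are unknown. We optimize over all initial states and all measurements, and find the optimal false-alarm exponent as well. Each interferometer needs to acquire only a small phase. For $m\sim10^{-3}m_p$, the condition calls for splits of about $0.1\,\mu$m in a meter-sized array.

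\smallskip

{\em Why the unknown track matters.} Existing forecasts add the signal-to-noise ratios of the sensors in quadrature and compare the total with a threshold \cite{Carney,Qin,Composite}. The threshold must be high, because noise has many tracks to imitate. The closest analysis to ours \cite{Qin} estimates this look-elsewhere effect numerically for a $4^3$ array, and then adopts a $10\sigma$ cut for arrays of all sizes. This assesses one readout and one way of processing the data. It leaves open how well the best experiment could do.

Related work treats DM detection by decoherence \cite{Riedel}, the use of entanglement to discriminate particle trajectories \cite{Chin}, and the thermal noise limit of a force sensor \cite{Bowen}. To our knowledge, no optimal threshold for an unknown gravitational track has been derived before.

\smallskip

{\em Quantum phases.} We start from the idealized interferometer of \cite{CPR}. A sphere of mass $m$ is held in two positions separated by $\epsilon$ along a unit vector $\bm e$, and only this two-valued degree of freedom is retained. A DM particle of mass $M$ passes with speed $v$. Let $\bm y$ be the perpendicular from the track to the midpoint of the two positions. Integrating the difference of the Newtonian potentials over time gives
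\be\label{phase}
\phi=2\kappa m\ln\frac{|\bm y+\epsilon\bm e_\perp/2|}{|\bm y-\epsilon\bm e_\perp/2|}
\approx2\kappa m\epsilon\,\frac{\bm e\cdot\bm y}{y^2},
\ee
where $\kappa=GM/\hbar v$ and $\bm e_\perp$ is the part of $\bm e$ transverse to the track. For $M=m_p$ and $v=10^{-3}c$, the values used in all numbers below, $\kappa=4.6\times10^{10}\,{\rm kg}^{-1}$.

In \cite{CPR} the factor 2 is replaced by 3 on account of the bending of the track. Since the free action is stationary on the straight track, bending enters at order $G^2$, and we keep the 2. The other choice would only rescale the critical mass by $2/3$.

We allow each interferometer to dephase independently. During one run, the off-diagonal element of its density matrix is multiplied by $Ve^{i\phi}$, where $0<V<1$ is the visibility.

\smallskip

{\em Detector geometry.} The interferometers occupy a cubic lattice of spacing $a$ inside a convex body of diameter $L$. The radius of the spheres is a fixed fraction of $a$, and $\epsilon\le a$. We write $\Lambda=L/a$, and $\rho=m/a^3$ for the mean density. A track is a straight line through the interior of the body. It has length $s$ inside the body and makes an angle $\vartheta$ with $\bm e$.

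We study the limit $\Lambda\to\infty$ with the shape of the body and the number $\kappa^2\rho Lm\epsilon^2$ held fixed. One can think of enlarging the array while reducing $\epsilon$. In this limit even the largest single phase tends to zero, as $\Lambda^{-1/2}$.

\smallskip

{\em Three quantum protocols.} We compare three classes of experiment.

(i) Each interferometer starts in an equal superposition and is read separately at mid-fringe. The outcomes may be processed in any way.

(ii) The preparation is the same, but any joint measurement of the array is allowed.

(iii) Any initial state is allowed, including entanglement with auxiliary systems, and so is any measurement.

The three classes will differ only through the factor
\be\label{F}
F_{\rm i}=V^2,\quad F_{\rm ii}=V\artanh V,\quad F_{\rm iii}=\frac{V^2}{1-V^2}.
\ee
These quantities are familiar from the problem of sensing a single phase. The first is the Fisher information of a fringe. The second is the curvature of the quantum relative entropy, which joint measurements can exploit \cite{HiaiPetz}. The third is the limit of entangled metrology under dephasing \cite{UK,DKG}. For each class we define the strength of a track as
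\be\label{K}
K=2\pi F\,\kappa^2\rho\,s\,m\,\epsilon^2\sin^2\!\vartheta .
\ee

\smallskip

{\em The threshold.} An experiment ends by announcing whether a particle has passed. Let $P$ be the probability of detection and $\alpha$ that of a false alarm. Our main result, proved in the Supplementary Material, holds in each of the three classes, for every $\eta>0$ and all large $\Lambda$.

\smallskip
(A) {\em Suppose that $K\ge K_1>4$ on a compact set of tracks and values of $M/v$. Then a single experiment has $P\to1$ uniformly on this set, with}
\be\label{A}
\alpha\le\Lambda^{-(K_1-4-\eta)} .
\ee

(B) {\em Suppose that $M/v$ is known and that the track is random, with a bounded density supported on a compact set where $K\le K_2$. Then there are constants $C,\nu>0$, independent of $\Lambda$, such that every experiment has mean detection probability}
\be\label{B}
P\le C\big(\alpha\,\Lambda^{\max(0,\,K_2-4+\eta)}\big)^{\nu}.
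\ee

For $K_2<4$ and small $\eta$, Eq.~\eqref{B} reads $P\le C\alpha^\nu$, so removing the false alarms also removes the signal. For $K>4$, the two statements identify $K-4$ as the best false-alarm exponent. The transition at $K=4$ corresponds to the critical mass
\be\label{Mc}
M_c=\frac{\hbar v}{G\,\epsilon\sin\vartheta}\sqrt{\frac{2}{\pi F\rho\,s\,m}} .
\ee

The number 4 has a simple interpretation. Since $\phi^2$ falls as $1/y^2$, every octave of distance between $a$ and $L$ carries the same information about the particle, and the total is $K\ln\Lambda$. Lines in space have four parameters, so the array resolves about $\Lambda^4$ tracks, with entropy $4\ln\Lambda$. The two logarithms compete as energy and entropy do for a Kosterlitz--Thouless vortex \cite{KT}.

This counting is not a proof, because neighboring tracks share most of their signal. For classical Gaussian data, the likelihood averaged over tracks is a multiplicative chaos in the sense of Kahane \cite{Kahane}, and $K=4$ is its critical point. Such objects have been linked to randomly shifted Gaussian noise \cite{Shamov} and to the detection of paths in trees \cite{Maze}. In our problem the states for different tracks do not commute. The main step of the proof is to extend the fractional moment method of \cite{KP,BM} to this case.

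Table \ref{tab} evaluates the threshold for a Planck-mass particle. Masses some two hundred times below $10^{-3}m_p$ are sufficient, and with milligram masses the split is below a nanometer. The price is the number of interferometers, which is $a^{-3}$ per unit volume.

\begin{table}[b]
\caption{The split $\epsilon$ at which \eqref{Mc} gives $M_c=m_p$, for $\rho=10^3\,{\rm kg/m^3}$, $s=1\,$m and $F\sin^2\vartheta=1$. In each row $m\epsilon^2=3.0\times10^{-25}\,{\rm kg\,m^2}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$m$ (kg) & $a$ & $\epsilon$\\ \hline
$10^{-13}$ & $4.6\,\mu$m & $1.7\,\mu$m\\
$2\times10^{-11}$ & $27\,\mu$m & $0.12\,\mu$m\\
$10^{-6}$ & $1\,$mm & $0.55\,$nm\\
$10^{-3}$ & $1\,$cm & $17\,$pm
\end{tabular}
\end{ruledtabular}
\end{table}

The aperture opens quickly above threshold. Take a spherical detector and particles of a given speed and direction, and let $M_0$ be the value of \eqref{Mc} at $s=L$. For $M>M_0$, the tracks with $K>4$ fill an area
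\be
\frac{\pi L^2}{4}\Big[1-\Big(\frac{M_0}{M}\Big)^4\Big].
\ee
At $M=2M_0$ this is $94\%$ of the geometric cross section.

Quantum resources lower the threshold by factors that grow without bound as $V\to1$. At $V=0.99$, joint readout divides $M_c$ by $1.6$ relative to class (i), and entanglement divides it by $7.1$. No initial state does better. The optimum is approached arbitrarily closely by squeezing blocks of neighbors, with a block size that does not grow with the detector.

The result also covers mechanical sensors that each record one impulse along $\bm e$ per run, with independent Gaussian errors $\Delta p$. One replaces $F\epsilon^2$ by $(\hbar/\Delta p)^2$, so the critical resolution is
\be\label{dp}
\Delta p_c=\frac{GM}{v}\,\sin\vartheta\,\sqrt{\frac{\pi\rho\,s\,m}{2}} .
\ee
This already includes the look-elsewhere effect over positions and directions.

\smallskip

{\em Josephson protocol.} Superconducting electrons would be a more convenient probe than delocalized solids, and junction arrays have also been proposed for tracking slow charges \cite{Gao}. To assess their response to gravity, consider fixed islands with excess pair numbers $n_i$, phases $\varphi_i$ and Hamiltonian
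\be\label{H}
H=-\sum_{\langle ik\rangle}E_{ik}\cos(\varphi_i-\varphi_k-A_{ik})+H' .
\ee
We require only that $H'$ and the magnetic phases $A_{ik}$ commute with every $n_i$. This allows arbitrary capacitances and inductances, and baths coupled to charges or fluxes. The DM particle adds $U(t)=\sum_iU_i(t)n_i$, where $U_i$ is the gravitational energy of a pair on island $i$.

If the network starts in equilibrium at temperature $T$, any measurement made after the passage obeys
\be\label{JJ}
P-\alpha\le\frac1{2\hbar}\int\!dt\,\Big[\sum_{\langle ik\rangle}\frac{E_{ik}}{k_BT}(U_i-U_k)^2\Big]^{1/2},
\ee
even if the track is known. For a cubic network filling a sphere, with $0\le E_{ik}\le E_J$, this gives
\be\label{JJ2}
P-\alpha\le100\,\Lambda\,\kappa m_e\sqrt{E_J/k_BT}.
\ee
Both bounds are derived in the Supplementary Material. The figures of \cite{CPR} correspond to $\Lambda=10^8$, $T=0.1\,$mK and a critical current $I_c=2eE_J/\hbar\approx1\,$A. They yield $P-\alpha\lesssim2\times10^{-4}$.

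The disagreement with \cite{CPR} can be traced to the noise estimate, which there is independent of the number $N$ of parallel junctions. Equipartition in their Josephson inductance gives $\langle I^2\rangle=2eNI_ck_BT/\hbar$, which grows with $N$.

There is also a bound out of equilibrium. Charge and mass are proportional for pairs, so $U=q\Phi$, where $\Phi$ is their Coulomb potential at the DM particle and $q=4\pi\varepsilon_0GMm_e/e\approx6\times10^{-21}e$. For any state, driving or monitoring,
\be\label{JJ3}
P-\alpha\le\frac{q}{\hbar v}\int\Delta\Phi\,dz ,
\ee
where $\Delta\Phi$ is the unperturbed standard deviation and $z$ is distance along the track. Reliable detection needs $\int\Delta\Phi\,dz\gtrsim3\times10^{10}\,$V\,m. These bounds concern the force on the pairs. Motion of the ionic lattice would make the device a mechanical sensor.

\smallskip

{\em Noise.} Independent dephasing is included exactly in (A) and (B). Further random phases, correlated or not, cannot invalidate (B), since an experimenter could add them on purpose. They can affect (A). For impulse sensors, we show that uniform accelerations and tidal fields of any size can be projected out without changing \eqref{dp}. For interferometers we assume that such backgrounds are compensated.

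The spheres also attract each other. Neighbors accumulate conditional phases at a rate of order $G\rho m\epsilon^2/\hbar$, which is $2\times10^2\,{\rm s}^{-1}$ in Table \ref{tab}. This is a known unitary that commutes with the signal and the dephasing, and we assume that it is undone before readout. In classes (ii) and (iii) this is already an allowed operation.

An unknown arrival time requires $\alpha\ll1/N_r$ in a search of $N_r$ runs. If $N_r$ grows as a power of $\Lambda$, then (A) and (B) move the threshold to $K=4+\ln N_r/\ln\Lambda$. For a year of one-second runs and $\Lambda=10^3$, this formula raises $M_c$ by about $30\%$. We have not computed finite-size corrections. They should decay only with $\ln\Lambda$, so the numbers quoted for finite arrays are leading-order values.

\smallskip

{\em Conclusion.} Small gravitational phases, spread over an array of imperfect interferometers, can reveal a single DM particle on an unknown track. For a large array this is possible above the mass \eqref{Mc} and impossible below it. Joint readout and local entanglement both lower the threshold, and the latter approaches the best value that quantum mechanics allows for these devices. The Josephson array of \cite{CPR} falls short in thermal equilibrium. The arrays that do suffice are far beyond present technology, but their requirement is now a single figure of merit: for Planck-mass particles, $F\rho\,s\,m\epsilon^2\sin^2\vartheta$ must exceed $3\times10^{-22}\,{\rm kg}^2$.

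\section*{Supplementary Material}

{\em General setting.} We prove (A) and (B) for a general array of independent sensors, and then specialize. Set $L=1$, so that $a=1/\Lambda$. Constants $C$ may change from line to line. They are independent of $\Lambda$ and uniform over the compact set of signals considered.

Each site $j$ carries a finite-dimensional system in a state $\sigma(\theta_j)$. This depends smoothly on a real vector $\theta_j$, and $\sigma_0=\sigma(0)$ is positive definite. For a track $\tau$ we assume that
\be\label{model}
\theta_j(\tau)=g\,a^{3/2}\Big[\frac{\Gamma\bm y_j}{a^2+y_j^2}+O\Big(\frac a{w_j^2}\Big)\Big],
\ee
where $w_j=a+y_j$, the amplitude $g$ is bounded and $\Gamma$ is a fixed linear map. In particular $|\theta_j|\le Ca^{3/2}/w_j\le Ca^{1/2}$. Sites within $O(a)$ of the boundary may be missing.

The phase \eqref{phase} has this form, with $ga^{3/2}=2\kappa m\epsilon$ and $\Gamma\bm y=\bm e\cdot\bm y$. For $y\ge2a$ this follows by Taylor expansion. For $y<2a$ the logarithm must be averaged over the sphere. Its gradient is then $O(1/a)$, which fits in the remainder.

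The array is in the state $\bm\sigma_\tau=\bigotimes_j\sigma(\theta_j(\tau))$ if the particle passes, and in $\bm\sigma_0=\bigotimes_j\sigma_0$ otherwise. A test is an operator $0\le\Pi\le1$, with $P=\Tr\bm\sigma_\tau\Pi$ and $\alpha=\Tr\bm\sigma_0\Pi$.

We use the R\'enyi quantities
\be
R_p(\sigma\|\omega)=
\begin{cases}
\Tr\sigma^p\omega^{1-p},&0<p<1,\\[2pt]
\Tr\big(\omega^{\frac{1-p}{2p}}\sigma\,\omega^{\frac{1-p}{2p}}\big)^p,&1<p\le2 .
\end{cases}
\ee
They are multiplicative over tensor products. For $1<p\le2$, $R_p$ cannot increase under a measurement \cite{Sandwich}. Hence
\be\label{DP}
(\Tr\sigma\Pi)^p\le R_p(\sigma\|\omega)\,(\Tr\omega\Pi)^{p-1}.
\ee

Either expression for $\ln R_p(\sigma(\theta)\|\sigma_0)$ is jointly smooth in $(p,\theta)$ and vanishes at $p=1$. Its quotient by $p-1$ is therefore smooth. This quotient is nonnegative, vanishes at $\theta=0$, and equals the relative entropy at $p=1$. Thus
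\be\label{local}
\frac{\ln R_p(\sigma(\theta)\|\sigma_0)}{p-1}=\tfrac12\theta^TJ_p\theta+O(|\theta|^3),
\ee
where $J_p$ tends to the Hessian $J$ of the relative entropy as $p\to1$. Define
\be\label{Kgen}
K=\frac\pi2\,g^2s\,\tr_\perp(\Gamma^TJ\Gamma),
\ee
with the trace taken over the plane transverse to the track. Define $K^{(p)}$ in the same way from $J_p$. Both are continuous in the track, and $K^{(p)}\to K$ uniformly. We prove (A) and (B) with this $K$, for arbitrary tests.

\smallskip

{\em Lattice sums.} For $a\le\delta\le1$ we claim that
\be\label{log}
\sum_{j:\,y_j\ge\delta}\frac{\ln R_p(\sigma(\theta_j)\|\sigma_0)}{p-1}=K^{(p)}\ln\frac1\delta+O(1).
\ee
Powers of $w$ vary by bounded factors over a lattice cell, so $a^3\sum_jw_j^{-k}\le C\int_{y<C}d^2y\,(a+y)^{-k}$. It follows that the cubic terms in \eqref{local} sum to $O(a^{1/2})$. Dropping the remainder in \eqref{model} and replacing the sum by an integral over cells costs at most $Ca^3\sum_ja/w_j^3=O(1)$.

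The chord length of a convex body is a concave function of the transverse offset $\bm y$, so it is Lipschitz near an interior track. Also, the union of the cells lies between two dilates of the body, by factors $1\pm O(a)$, about an interior point of the track. Its chord at offset $\bm y$ therefore has length $s+O(y+a)$. The correction to $s$ contributes $O(1)$. In the leading term the angular integral gives $\pi\tr_\perp(\Gamma^TJ_p\Gamma)$ and the radial integral gives $\ln(1/\delta)+O(1)$. This proves \eqref{log}. The sites with $y_j<a$ add $O(1)$, so the sum over all sites is $K^{(p)}\ln\Lambda+O(1)$.

Next we compare nearby tracks. Choose the $z$ axis along a given track, with the detector between the planes $z=0$ and $z=1$. Label neighboring tracks by their intersections with these planes, $\tau=(\bm b_0,\bm b_1)\in\mathbb R^4$, and put $\bm b(z)=(1-z)\bm b_0+z\bm b_1$. Any compact set of tracks is covered by finitely many small cubes of such labels. In each cube, $\bm y_j$ is Lipschitz in $\tau$, and $y_j$ is comparable to the distance from site $j$ to the track measured at fixed $z$.

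Take $C_0$ large enough. If $|\tau-\tau'|\le\delta$ and $\delta\ge a$, Eq.~\eqref{model} gives
\be\label{lip}
|\theta_j(\tau)-\theta_j(\tau')|\le Ca^{3/2}\frac{\delta}{w_j^2}\quad\text{for }y_j\ge C_0\delta .
\ee
When $\delta=a$ this bound holds at every site.

\smallskip

{\em Proof of (A).} Choose templates $(\tau_i,g_i)$ in the given set, so that every member is within $a$ in $\tau$, and within $1/\ln\Lambda$ in $g$, of some template. At most $C\Lambda^4\ln\Lambda$ are needed. Call their states $\bm\sigma_i$.

Let $\Pi_i$ project on the positive part of $\bm\sigma_i-\lambda\bm\sigma_0$. The inequality of Audenaert {\em et al.} \cite{Chernoff} states that, for $0<p<1$,
\be
\Tr\bm\sigma_i(1-\Pi_i)+\lambda\Tr\bm\sigma_0\Pi_i\le\lambda^{1-p}R_p(\bm\sigma_i\|\bm\sigma_0).
\ee
Fix $p$ so close to 1 that $K^{(p)}\ge K_1-\eta/4$, and set $\lambda=\Lambda^{K_1-\eta/2}$. By \eqref{log} the right side is at most $C\Lambda^{-(1-p)\eta/4}$. Hence $\Tr\bm\sigma_i\Pi_i\to1$ uniformly, and $\Tr\bm\sigma_0\Pi_i\le1/\lambda$ for large $\Lambda$.

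The $\Pi_i$ need not commute. We combine them through their sum, in the spirit of \cite{OR}:
\be
\Pi=\frac{W}{W+\zeta},\qquad W=\sum_i\Pi_i,\qquad\zeta=\frac1{\ln\Lambda}.
\ee
Since $\Pi\le W/\zeta$, we have $\alpha\le C\Lambda^4(\ln\Lambda)^2/\lambda$, which gives \eqref{A}. Since $x/(x+\zeta)$ is operator monotone, $\Pi\ge\Pi_i/(1+\zeta)$. So $\Tr\bm\sigma_i\Pi\to1$ uniformly in $i$.

Finally, let $\bm\sigma$ be the state for any member of the set, and $\bm\sigma_i$ its template. By \eqref{lip} and $\sum_j|\theta_j|^2\le C\ln\Lambda$, their parameters satisfy $\sum_j|\theta_j-\theta_j'|^2\le C$. For a single site,
\[
R_2(\sigma\|\sigma')=1+\Tr\big[\sigma'^{-1/2}(\sigma-\sigma')\big]^2\le1+C|\theta-\theta'|^2 .
\]
Thus $R_2(\bm\sigma\|\bm\sigma_i)\le C$. Applying \eqref{DP} to $1-\Pi$ gives $(1-P)^2\le C\Tr\bm\sigma_i(1-\Pi)\to0$. This proves (A).

\smallskip

{\em An overlap bound.} For the converse, fix $1<p<2$ and put $r=p/2$. Define
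\be
X(\theta)=\sigma_0^{\frac{1-p}{2p}}\sigma(\theta)\,\sigma_0^{\frac{1-p}{2p}} .
\ee
For a cube $Q$ of track labels, let $X_Q$ be the uniform average of $\bigotimes_jX(\theta_j(\tau))$ over $\tau\in Q$. Then $\Tr X_Q^p$ is the value of $R_p$ between the track-averaged state and $\bm\sigma_0$.

We work inside one small cube $Q_0$, on which $K^{(p)}\le K_*$. Let $Q\subset Q_0$ have side $\delta\ge a$, and let $Q',Q''\subset Q$ be cubes a distance $d\ge0$ apart. We claim that
\be\label{overlap}
\Tr X_{Q'}^rX_{Q''}^r\le C\,\delta^{-(p-1)K_*}\Big(\frac{\delta}{a+d}\Big)^{C}.
\ee
The proof has three steps.

First we separate the far field common to all tracks in $Q$. Let $\tau_Q$ be the center of $Q$. Set $\bar\theta_j=\theta_j(\tau_Q)$ outside the tube of radius $C_0\delta$ around $\tau_Q$, and $\bar\theta_j=0$ inside it. By \eqref{log}, the operator $Y=\bigotimes_jX(\bar\theta_j)$ obeys
\be\label{Y}
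\Tr Y^p\le C\delta^{-(p-1)K_*}.
\ee
For $\tau\in Q'$ and $\tau'\in Q''$, put $\xi_j=\theta_j(\tau)-\bar\theta_j$ and $\xi'_j=\theta_j(\tau')-\bar\theta_j$. Then
\be\label{cross}
\begin{aligned}
&\sum_j|\bar\theta_j|\,(|\xi_j|+|\xi_j'|)\le C,\\
&\sum_j|\xi_j|\,|\xi'_j|\le C+C\ln\frac{C\delta}{a+d}.
\end{aligned}
\ee
Indeed, outside the tube \eqref{lip} bounds these sums by multiples of $\int_{y>\delta}d^2y\,\delta/y^3$ and $\int_{y>\delta}d^2y\,\delta^2/y^4$, which are constants. Inside the tube the first sum vanishes. The second is at most a constant times
\begin{multline*}
\int_0^1\!dz\int\frac{d^2x}{(a+|\bm x-\bm b(z)|)(a+|\bm x-\bm b'(z)|)}\\
\le C+C\int_0^1\!dz\,\ln\frac{C\delta}{a+|\bm b(z)-\bm b'(z)|},
\end{multline*}
where $\bm x$ ranges over a disk of radius $C\delta$. A nonzero real affine function $f$ on $[0,1]$ satisfies $\int_0^1\ln(\max|f|/|f|)\,dz\le C$. Applying this to the largest component of $\bm b-\bm b'$ gives \eqref{cross} when $d>a$, even if the tracks cross. When $d\le a$ it is enough to keep the $a$ in the denominator.

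Second, we linearize the fractional powers around $Y$. The function $x^r$ is operator concave, so it lies below its tangent at $Y$. In an eigenbasis of $Y$, with eigenvalues $Y_k$ and $x=\ln(Y_k/Y_l)$, its derivative multiplies the $kl$ matrix element by
\[
\frac{Y_k^r-Y_l^r}{Y_k-Y_l}=(Y_kY_l)^{\frac{r-1}2}\,\frac{\sinh(rx/2)}{\sinh(x/2)} .
\]
The last ratio equals $r\int d\mu(t)\,e^{itx}$, where
\[
d\mu(t)=\frac{\sin\pi r}{r\,(\cosh2\pi t+\cos\pi r)}\,dt
\]
is a probability measure. The tangent inequality therefore reads
\be
X_{Q'}^r\le\int d\mu(t)\;Y^{\frac{r-1}2+it}\,\tilde X_{Q'}\,Y^{\frac{r-1}2-it},
\ee
with $\tilde X_{Q'}=(1-r)Y+rX_{Q'}$. The same holds for $Q''$. The trace of a product of two positive operators is monotone in each. So the left side of \eqref{overlap} is at most
\be\label{bilinear}
\sup_t\,\Tr\big[Y^{r-1+it}\tilde X_{Q'}Y^{r-1-it}\tilde X_{Q''}\big].
\ee

Third, we factorize over sites. The operator $\tilde X_{Q'}$ is an average of products $\bigotimes_jX(\bar\theta_j+\xi_j)$, where $\xi$ is either zero or comes from a track in $Q'$. The trace in \eqref{bilinear} is thus an average of products of the nonnegative numbers
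\[
f_j=\Tr\big[X^{r-1+it}(X+\Delta)X^{r-1-it}(X+\Delta')\big].
\]
Here $X=X(\bar\theta_j)$, $\Delta=X(\bar\theta_j+\xi_j)-X$, and $\Delta'$ is defined from $\xi_j'$ in the same way. Since $X^{it}$ is unitary, we have, uniformly in $t$,
\[
f_j=\Tr X^p+\Tr X^{p-1}(\Delta+\Delta')+O(|\xi_j||\xi'_j|).
\]
Now $\Tr X(0)^{p-1}X(\theta)=\Tr\sigma(\theta)=1$ for all $\theta$, so $\Tr X(0)^{p-1}\Delta=0$. Hence $|\Tr X^{p-1}\Delta|\le C|\bar\theta_j||\xi_j|$, and likewise for $\Delta'$. As $\Tr X^p\ge1$, it follows that
\be\label{site}
f_j\le e^{C(|\bar\theta_j||\xi_j|+|\bar\theta_j||\xi'_j|+|\xi_j||\xi'_j|)}\,\Tr X^p .
\ee
Multiplying over $j$ and using \eqref{Y} and \eqref{cross} proves \eqref{overlap}.

\smallskip

{\em Proof of (B).} For positive matrices $X_i$, a nonnegative concave function $f$ on $[0,\infty)$ and any unitarily invariant norm, one has $\|f(\sum_iX_i)\|\le\|\sum_if(X_i)\|$ \cite{Subadd}. With $f(x)=x^r$ and the Hilbert--Schmidt norm, this becomes
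\be\label{sub}
\Tr\Big(\sum_iX_i\Big)^p\le\sum_i\Tr X_i^p+\sum_{i\ne l}\Tr X_i^rX_l^r .
\ee

Fix an even integer $B$. Divide $Q_0$, of side $\delta_0\le1$, into $B^4$ equal cubes, and repeat. Generation $k$ has side $\delta_k=\delta_0B^{-k}$. Stop at the last generation $k_*$ with $\delta_k\ge a$. Let $Z_k$ be the largest value of $\Tr X_Q^p$ in generation $k$.

Sort the children of a cube $Q$ into 16 classes by the parities of their four coordinates. Each class has $n=(B/2)^4$ members, separated by at least $\delta_k/B$. By convexity, $\Tr X_Q^p$ is at most the largest of the 16 values $\Tr(n^{-1}\sum_iX_{Q_i})^p$. Apply \eqref{sub} to each class and bound the cross terms by \eqref{overlap}. This gives
\be
Z_k\le(B/2)^{-4(p-1)}Z_{k+1}+C_B\,B^{k(p-1)K_*},
\ee
with $C_B$ independent of $k$ and $\Lambda$. In the last generation $\delta_{k_*}<Ba$, so \eqref{overlap} with $Q'=Q''=Q$ gives $Z_{k_*}\le C_BB^{k_*(p-1)K_*}$. Iterating,
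\be\label{series}
Z_0\le C_B\sum_{k=0}^{k_*}\big(16\,B^{K_*-4}\big)^{k(p-1)} .
\ee

Cover the support of the track distribution by finitely many cubes $Q_0$. Take them so small, and $p$ so close to 1, that $K_*=K_2+\eta/3$ is admissible in all of them. Then take $B$ with $B^{\eta/3}\ge16$. Since $B^{k_*}\le\Lambda$, summing \eqref{series} gives
\be
Z_0\le C\Lambda^{(p-1)\max(0,\,K_2-4+\eta)} .
\ee
By \eqref{DP}, the uniform distribution on each cube obeys \eqref{B} with $\nu=1-1/p$. The actual distribution is bounded by a constant times the sum of these uniform ones. This proves (B).

\smallskip

{\em The three protocols.} For a scalar phase and $J=F$, Eq.~\eqref{Kgen} reduces to \eqref{K}. It remains to obtain the values \eqref{F}.

In class (i), each site yields a classical bit with probabilities $(1\pm V\sin\phi)/2$. This gives $J=V^2$.

In class (ii), each site is a qubit whose Bloch vector has length $V$ and is rotated by $\phi$. The relative entropy is $V\artanh V\,(1-\cos\phi)$, so $J=V\artanh V$.

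For (B) in class (iii) we use classical simulation \cite{DKG}. Fix an angle $\chi\in(0,\pi/2)$ with $\cos\chi>V$. The channel of one interferometer is a mixture of phase rotations by $\pm\chi$ and $\pi$, with weights
\be
\begin{aligned}
q_\pm&=\frac{1+V\cos\phi}{2(1+\cos\chi)}\pm\frac{V\sin\phi}{2\sin\chi},\\
q_\pi&=\frac{\cos\chi-V\cos\phi}{1+\cos\chi}.
\end{aligned}
\ee
Indeed, these weights are positive for small $\phi$, sum to one, and satisfy $q_+e^{i\chi}+q_-e^{-i\chi}-q_\pi=Ve^{i\phi}$. Given the rotation at each site, the outcome of any experiment is independent of the particle. Every experiment is therefore a randomized test on independent three-valued variables, to which (B) applies with
\[
J=\frac{V^2}{(1+V)(1-\cos\chi)} .
\]
This tends to $F_{\rm iii}$ as $\cos\chi\to V$, and the excess can be absorbed in $\eta$.

For (A) in class (iii) we use spin squeezing, as in \cite{UK}. Group the sites in cubic blocks with an even number $n$ of members, discarding incomplete blocks. Let $\bm S$ be the total spin of a block, with the two paths as eigenstates of the $z$ components. In the spin-$n/2$ subspace, prepare the equal superposition of the $S_y$ eigenstates with eigenvalues $-l,\dots,l$. Choose their phases so that $S_x$ has nonnegative matrix elements. Then
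\[
\langle S_y\rangle=0,\quad\langle S_y^2\rangle\le l^2,\quad
\langle S_x\rangle\ge\frac{2l}{2l+1}\sqrt{\frac{n^2}4-l^2}.
\]
Measure $S_y$ after the run. For a common phase $\phi$, its mean has slope $V\langle S_x\rangle$ in magnitude at $\phi=0$. Its variance there is $V^2\langle S_y^2\rangle+(1-V^2)n/4$. By the Cram\'er--Rao inequality, the Fisher information per site is at least
\be
\frac{V^2\langle S_x\rangle^2}{n\,[V^2l^2+(1-V^2)n/4]},
\ee
which tends to $F_{\rm iii}$ for $1\ll l\ll\sqrt n$.

Replace the outcome by a uniformly random one with a small probability. This makes all outcome probabilities positive and changes the bound arbitrarily little. For fixed $n$, the blocks now form an array of the type \eqref{model}. Its spacing is $n^{1/3}a$, its parameter $\theta$ lists the $n$ phases, and $\Gamma\bm y=n^{-1/2}(\bm e\cdot\bm y)(1,\dots,1)$. The variation of the phase within a block fits in the remainder. So (A) holds with the Fisher information per site in place of $F$. For large fixed $n$ the deficit can be absorbed in $\eta$.

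\smallskip

{\em Impulse sensors.} The impulse along $\bm e$ is $2\hbar\kappa m\,\bm e\cdot\bm y/y^2$, again smoothed over the sphere. Measured in units of $\Delta p$, it has the form \eqref{model} with $\epsilon$ replaced by $\hbar/\Delta p$. Now $\sigma(\theta)$ is a unit Gaussian density with mean $\theta$. Traces become integrals, and the operator inequalities become pointwise ones. Finite dimension was otherwise needed only for the single-site estimates, which here are identities:
\begin{align*}
\ln R_p(\sigma(\theta)\|\sigma(\theta'))&=\tfrac12p(p-1)(\theta-\theta')^2,\\
f_j&=e^{(p-1)\bar\theta_j(\xi_j+\xi'_j)+\xi_j\xi'_j}\,\Tr X^p .
\end{align*}
Hence (A) and (B) hold with $J=1$, which gives \eqref{dp}.

Suppose the data also contain an arbitrary combination of finitely many fixed, linearly independent, continuous spatial profiles. An orthonormal basis of their span on the lattice has entries $O(a^{3/2})$. Each basis vector has overlap at most $Ca^3\sum_j1/w_j=O(1)$ with the signal. Projecting out the span therefore reduces $\sum_j\theta_j^2$ by $O(1)$ and does not increase distances between signals. For Gaussian data these are the only quantities used in the proof of (A), so the threshold is unchanged.

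\smallskip

{\em Josephson networks.} Let $\omega(t)$ be the state without the particle, including any bath or apparatus. Propagate it from $t$ to the final time with the perturbed dynamics, differentiate in $t$, and integrate. Since $P-\alpha$ is at most half the trace norm of the difference of the final states,
\be\label{duh}
P-\alpha\le\frac1{2\hbar}\int dt\,\big\|[U(t),\omega(t)]\big\|_1 .
\ee
The Cauchy--Schwarz inequality gives $\|[U,\omega]\|_1\le2\Delta U$, and \eqref{JJ3} follows.

Now let $\omega$ be the Gibbs state of \eqref{H}, and put $\omega_\lambda=e^{-i\lambda U}\omega\,e^{i\lambda U}$. The two states have equal entropy, so their relative entropy is $\Tr H(\omega_\lambda-\omega)/k_BT$. The rotation leaves $H'$ unchanged and shifts the argument of each cosine by $\pm\lambda(U_i-U_k)$. The term linear in $\lambda$ vanishes because $[H,\omega]=0$. Pinsker's inequality then gives
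\[
\|\omega_\lambda-\omega\|_1^2\le\frac{\lambda^2}{k_BT}\sum_{\langle ik\rangle}E_{ik}(U_i-U_k)^2 .
\]
Dividing by $\lambda^2$, letting $\lambda\to0$ and inserting the result in \eqref{duh} proves \eqref{JJ}.

To obtain \eqref{JJ2} we restore units and model the islands as uniform spheres of radius $a/2$. Put $u=2m_eGM$. A link whose midpoint is at distance $x$ from the particle has
\[
|U_i-U_k|\le\frac{ua}{\max(x-a/2,\,a/2)^2}.
\]
The midpoints form three cubic lattices, and every point of a cell is within $a$ of its center. Hence
\[
\sum_{\langle ik\rangle}(U_i-U_k)^2\le\frac{3u^2}{a}\!\int\!\frac{d^3x}{\max(x-\frac{3a}2,\frac a2)^4}=\frac{680\pi u^2}{a^2}.
\]
We use this bound for $|t|\le L/v$, with $t=0$ at closest approach to the center. At other times each of the at most $3\Lambda^3$ links is at least $v|t|/2$ away, so the sum is at most $48\Lambda^3u^2a^2/(vt)^4$. Integrating \eqref{JJ} gives
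\[
P-\alpha\le\big(47\Lambda+7\sqrt\Lambda\big)\frac{u}{\hbar v}\sqrt{\frac{E_J}{k_BT}} .
\]
Since $u/\hbar v=2\kappa m_e$, this implies \eqref{JJ2} for $\Lambda\ge10$.

\end{document}
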